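# Count and balance: a short proof of the O(n² log n) bound for the smallest k-enclosing rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Har-Peled showed that a smallest axis-parallel rectangle enclosing k of n given points can be found in O(n² log n) time. The technical core of their proof is a semi-dynamic data structure. We show that no dynamic structure is needed. We keep a plain list of candidate intervals, label each with two integers, and discard duplicates. Correctness rests on one observation: of two intervals, either one contains the other, or one both starts and ends further right.

## 1. The theorem and its history

**Theorem 1** (Chan and Har-Peled [5, Theorem 2.2]). *Given n points in the plane and an integer 1 ≤ k ≤ n, an axis-parallel rectangle of minimum area, or of minimum perimeter, enclosing k of the points can be computed deterministically in O(n² log n) time.*

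We work in the usual real RAM. Rectangles are closed and may be degenerate, and points may share coordinates. "Enclosing k points" means containing at least k. If no two points share a coordinate, the output contains exactly k; Section 4 also handles "exactly k" when there are ties. The proof works for any *cost* that is a nondecreasing function of width and height and can be evaluated in constant time. The space used is O(n²), as in [5].

**Previous results.** Aggarwal, Imai, Katoh and Suri [1] gave an O(k²n log n) algorithm for perimeter. De Berg, Cabello, Cheong, Eppstein and Knauer [4] gave an O(nk² log n + n log² n) algorithm for area. Kaplan, Roy and Sharir [6] obtained O(n^{5/2} log² n) for both, which Theorem 1 improved. The nearly matching lower bound in [5] assumes the (min,+)-convolution hypothesis. Alman and Vassilevska Williams [2] have since refuted that hypothesis, and we make no claim of optimality.

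The only earlier proof of Theorem 1 that I know is the original one. It has two parts.

1. A recursion halves the ranges allowed for the bottom and top edges. As [5] notes, it resembles a recursion of Barbay, Chan, Navarro and Pérez-Lantero [3].
2. A data structure [5, Lemma 2.1] handles points on a line, q of which are marked. It cuts q+1 diagonals of the matrix of pairwise differences into fragments and keeps their minima in linked lists. Deleting a marked point moves blocks of fragments between lists, and unmarking a point merges fragments. The arXiv version omits the details of the deletion as "tedious but straightforward".

**What is new.** We keep the recursion of [5], and its insight that O(q²) candidates suffice when only O(q) points are undecided. We eliminate the data structure, which is the hard part of that proof.

Lemma 2 below shows that two integers, each with O(q) relevant values, determine how a candidate interval behaves in the entire remaining recursion. These integers can be computed from scratch in constant time. Also, we do not require a candidate's endpoints to be points of the current strip, so no candidate needs repair when a point leaves. Each recursive call therefore makes one pass over an unordered list.

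The contribution is this simpler algorithm and proof; the time bound is unchanged. Sections 2 and 3 give the complete proof, which uses only sorting and prefix sums.

## 2. The lemma

Let M ⊆ S be finite sets of numbers. For an interval I = [l, r], define

$$\operatorname{count}(I)=|I\cap S|,\qquad \operatorname{balance}(I)=|\{m\in M: m<l\}|-|\{m\in M: m>r\}|.$$

**Lemma 2.** *If I and I′ have the same count and the same balance, then I ∩ M = I′ ∩ M.*

*Proof.* Let I = [l, r] and I′ = [l′, r′], where by symmetry l ≤ l′.

If r′ ≤ r, then I′ ⊆ I. Equal counts give I ∩ S = I′ ∩ S, and M ⊆ S.

If r′ > r, then in passing from I to I′ the part of M on the left can only grow, and the part on the right can only shrink. Either change would increase the balance. So neither part changes, and hence the part inside does not change. ∎

## 3. Proof of Theorem 1

### Rows and columns

Sort the coordinates as x₁ ≤ … ≤ xₙ and y₁ ≤ … ≤ yₙ, breaking ties arbitrarily. Each point now has its own *column* (its x-rank) and its own *row* (its y-rank). We name each point by its column, so a set of points is a set of integers. Append empty rows with coordinate yₙ until the number N < 2n of rows is a power of two.

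A *box* is a product [l, r] × [b, t] of an interval of columns and an interval of rows. Its cost is that of the rectangle $[x_l,x_r]\times[y_b,y_t]$. The *width* of [l, r] is $x_r-x_l$. A *k-box* is a box containing exactly k points.

It suffices to find a cheapest k-box. The rectangle of a k-box certainly encloses k points. Conversely, let R be a rectangle enclosing k points. The columns and rows whose coordinates lie in the ranges of R form a box with at least k points. Removing its last column loses at most one point, so repeated removal reaches a k-box whose rectangle lies inside R.

### The algorithm

The procedure below receives a list L of column intervals and two blocks B and T, each of q consecutive rows. The bottom row of the box is to be chosen from B and the top row from T. Either B = T, or B lies entirely below T.

> **Search(B, T, L)**
>
> Count and balance refer to the following two sets, which are never built explicitly:
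>
> - S, the points in rows min B, …, max T;
> - M, the points in the rows of B ∪ T.
>
> **Filter.** Consider the intervals of L with k ≤ count ≤ k + 2q. For each pair (count, balance) that occurs among them, put one narrowest interval with that pair into a new list L′.
>
> **Report.** If q = 1, say B = {b} and T = {t}, report I × [b, t] for every I ∈ L′ of count k.
>
> **Recurse.** If q > 1, call Search(B′, T′, L′) for each half B′ of B and each half T′ of T such that B′ is not above T′.

Run Search with B = T = {1, …, N} and the list of all column intervals. Output the cheapest box reported.

### Correctness

When q = 1, the set S consists of the points in rows b, …, t, so every reported box is a k-box.

Fix a cheapest k-box I₀ × [b, t]. Call an interval I *good* if I × [b, t] is a k-box and I is no wider than I₀. In that case I × [b, t] is also a cheapest k-box.

The calls with b ∈ B and t ∈ T form a path from the root of the recursion to a leaf. The list at the root contains the good interval I₀. We claim that in each call on this path, if L contains a good interval, then so does L′.

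Let D be the set of points of S that lie below row b or above row t. Their rows belong to B ∪ T, so D ⊆ M and |D| ≤ 2q. For every column interval I,

$$\text{number of points in } I\times[b,t]\;=\;\operatorname{count}(I)-|I\cap D|. \tag{1}$$

Let I ∈ L be good. By (1), its count lies between k and k + 2q. Hence L′ contains an interval I′ that is no wider than I and has the same count and balance. Lemma 2 gives I′ ∩ M = I ∩ M, and so I′ ∩ D = I ∩ D. By (1), I′ is good. This proves the claim.

At the leaf, D is empty, so a good interval of L′ has count k. Thus a cheapest k-box is reported.

### Running time

Let F(i, j) be the number of points in the first i columns and first j rows. Tabulate F once, in O(n²) time: F(0, j) = 0, and F(i, j) equals F(i−1, j), plus one if the row of point i is at most j. The number of points in a box [l, r] × [b, t] is then

$$F(r,t)-F(l-1,t)-F(r,b-1)+F(l-1,b-1).$$

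The count of I requires one such evaluation. Its balance requires at most four: left and right of I, in the rows of B and, if T ≠ B, in the rows of T. So both take constant time.

Since |M| ≤ 2q, the balance lies between −2q and 2q. To filter, create an empty (2q+1) × (4q+1) array indexed by count and balance. Scan L, keeping in each cell the narrowest interval seen, and then read off L′. This takes O(|L| + q²) time and gives |L′| = O(q²).

The input L also has size O(q²). At the root it has n(n+1)/2 ≤ N² entries. In any other call it is the filtered list of the parent, whose block size is 2q.

A call therefore takes O(q²) time, apart from its recursive calls. There are at most (N/q)² calls with block size q, and q takes 1 + log₂ N values. The total time is O(n² log n). The space is O(n²), because the array and list sizes along a recursion path are bounded by a geometric series. ∎

## 4. Two variants with the same proof

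**Exactly k points when there are ties.** Call an interval of columns or rows *full* if it does not separate two indices with the same coordinate. A box whose two intervals are full contains exactly the points of its rectangle. Conversely, if a rectangle R contains exactly k points, then the columns and rows with coordinates in its ranges form such a k-box, whose rectangle lies inside R.

So start with the full column intervals only, and report only when [b, t] is full. Every later list is a sublist of the first, so the correctness argument applies to a cheapest k-box with full sides. In O(n² log n) time we find a cheapest rectangle containing exactly k points, or learn that none exists.

**Minimum weight** ([5, Theorem 3.4]). Suppose the points have real weights, and we want a rectangle containing exactly k points of least total weight. In [5] this requires adding correction entries to the linked lists. Here only the comparison in the filter changes: for each pair (count, balance), keep the interval I that minimizes weight(I ∩ S). A second table of prefix sums gives this weight in constant time.

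Call I good if I × [b, t] is an optimal k-box. Alongside (1) we have

$$\operatorname{weight}(I\times[b,t])=\operatorname{weight}(I\cap S)-\operatorname{weight}(I\cap D).$$

By Lemma 2, intervals with the same count and balance have the same last term. The filter therefore again preserves a good interval, and the time is again O(n² log n). Ties in the coordinates are handled by using full intervals, as above.
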